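\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\defemph}[1]{\textbf{#1}}

\begin{document}

\title{Artin Representability for Tambara Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

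\begin{abstract}
Tambara functors are the coordinate rings of algebraic geometry in the presence of equivariant norm maps. In ordinary algebraic geometry, moduli spaces are constructed using Artin's representability theorem, which rests on his approximation theorem. We determine what becomes of both theorems for Tambara functors.

For every finite group, we show that a moduli functor has an \'etale atlas if and only if it satisfies Artin's conditions and one further patching condition. The patching condition is redundant, and Artin approximation holds, precisely when the group is cyclic of prime power order. With the order of the group inverted, we prove the same results for incomplete Tambara functors, where the dividing line is a combinatorial condition on the indexing system.
\end{abstract}

\maketitle

\section{Introduction}

A genuine equivariant commutative ring spectrum has multiplicative norm maps, and these make its $\pi_0$ into a Tambara functor~\cite{Tambara}. Blumberg and Hill~\cite{BH} introduced the $\cO$-Tambara functors, which have only the norms allowed by an indexing system $\cO$, with a view toward an equivariant form of derived algebraic geometry. A good deal of the commutative algebra of Tambara functors is now available, including ideals~\cite{Nakaoka}, differentials~\cite{Hill}, a Nullstellensatz~\cite{SSW}, finiteness theorems~\cite{Sun}, and \'etale extensions~\cite{LRZ, Wisdom}.

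This is the theory of affine objects. To go further, one needs a way to decide whether a moduli problem has a geometric solution. Classically this is provided by Artin's representability theorem~\cite[Theorem 3.4]{ArtinAlg}, whose spectral form is a cornerstone of Lurie's theory~\cite{SAG}. Artin starts with a universal deformation over a complete ring and algebraizes it using his approximation theorem~\cite{ArtinApprox}.

Our goal here is to establish the representability theorem for Tambara functors. It turns out that for most groups approximation is false, and so is the literal analogue of Artin's criterion. Nevertheless, there is a criterion that works for all groups.

We fix a finite group $G$ and work in either of two settings. In the \defemph{integral setting}, $\cO$ is the complete indexing system and we consider all Tambara functors. In the \defemph{tame setting}, $\cO$ is arbitrary and we consider the $\cO$-Tambara functors in which $|G|$ is invertible. In both we just say ``Tambara functor''.

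\begin{definition}\label{defn:moduli}
A \defemph{moduli functor} is a functor $X$ from Tambara functors to groupoids that commutes with filtered colimits, and such that for all $\xi,\xi'\in X(D)$ the functor $\Isom(\xi,\xi')$ is represented by a finitely presented $D$-algebra.

An \defemph{\'etale atlas} for $X$ is a family of formally \'etale maps $\Spec P_i\to X$, with each $P_i$ finitely generated, such that every point of $X$ with values in a levelwise finite Tambara functor lifts to some $\Spec P_i$.
\end{definition}

An atlas restricts to an \'etale cover of every affine over $X$ (Proposition~\ref{prop:cover}). Thus a moduli functor with an atlas and \'etale descent is what one should call a Deligne--Mumford stack. The following is proved in Section~\ref{sec:rep}, where the three conditions are stated precisely (Definition~\ref{defn:axioms}).

\begin{theorem}\label{thm:main}
A moduli functor has an \'etale atlas if and only if it satisfies the following conditions.
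\begin{enumerate}
\item[(E)] Effective universal deformations exist.
\item[(O)] Universality is an open condition.
\item[(P)] A formal point and an algebraic point that agree on a closed subscheme can be patched.
\end{enumerate}
\end{theorem}

Conditions (E) and (O) are Artin's. Condition (P) holds whenever $X$ preserves fiber products along surjections, which is the gluing property studied for schemes by Ferrand~\cite{Ferrand}. Classically it follows from the others. Whether it does so equivariantly depends on the indexing system.

\begin{definition}
A subgroup $H\leq K$ is \defemph{admissible} in $K$ if $K/H\in\cO(K)$. The indexing system $\cO$ is \defemph{arboreal} if, for every $K\leq G$, the maximal elements among the proper admissible subgroups of $K$ are all conjugate in $K$.
\end{definition}

\begin{theorem}\label{thm:dichotomy}
In either setting, the following are equivalent.
\begin{enumerate}
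\item The indexing system $\cO$ is arboreal.
\item Artin approximation holds for Tambara functors.
\item Every effective universal deformation of a moduli functor is algebraizable.
\item Every moduli functor satisfying {\rm (E)} and {\rm (O)} has an \'etale atlas.
\end{enumerate}
If $\cO$ is not arboreal, then {\rm (4)} fails for a set-valued \'etale sheaf.
\end{theorem}

A finite group is never the union of the conjugates of a proper subgroup. So a group whose maximal subgroups are all conjugate is cyclic of prime power order, and we obtain the following.

\begin{corollary}
Artin's approximation, algebraization, and representability theorems each hold in their classical form for $G$-Tambara functors if and only if $G$ is cyclic of prime power order.
\end{corollary}

The reason for the dichotomy is that norms induce ring maps between geometric fixed points, so that a Tambara functor contains a diagram of rings. Approximation for diagrams has a long history. It holds along chains, by Popescu's nested approximation theorem~\cite{Popescu}, and along rooted trees~\cite{Kerner}. Becker~\cite{Becker} showed that it fails for unknowns that depend on separate variables. Our positive result follows the pattern of the nested theorem, and the equation in our counterexample is a variant of Becker's. In the integral setting a Tambara functor is not determined by its diagram, and we control the difference using Brun's map from the Witt vectors~\cite{Brun}.

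Theorem~\ref{thm:main} cannot be proved through approximation in general. Instead, we filter a universal deformation by isotropy and algebraize one layer at a time. On a single layer the norms are given by ordinary polynomials, so the classical approximation theorem applies, and patching lets us pass to the next layer. To recognize each layer we use the method of Conrad and de Jong~\cite{CdJ}.

Sections~\ref{sec:finite} and~\ref{sec:etale} develop the commutative algebra that we need. We prove approximation in Section~\ref{sec:approx} and representability in Section~\ref{sec:rep}. The counterexample occupies Section~\ref{sec:counter}.

\begin{remark}
Our results are algebraic: we do not prove a representability theorem for ring spectra. We also leave open the case of an incomplete indexing system when $|G|$ is not invertible, where free objects need not be levelwise Noetherian.
\end{remark}

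\subsection{Notation}
We write $T(H)$ for $T(G/H)$, and $\res$, $\tr$, $N$, $c_g$ for restrictions, transfers, norms, and conjugations. An ideal is an $\cO$-ideal in the sense of~\cite{BH}. The words \emph{finite}, \emph{Noetherian}, and \emph{nilpotent}, applied to Tambara functors or ideals, are meant levelwise. Each $T(H)$ is a $T(G)$-algebra by restriction, and transfers are $T(G)$-linear. We write $\Spec P$ for the functor $\Hom(P,-)$ and $\Box$ for the coproduct. A family of subgroups is closed under conjugation and passage to subgroups, and may be empty.

\section{Finiteness and completion}\label{sec:finite}

In this section, we show that finitely generated Tambara functors are Noetherian and that they can be completed along ideals.

\subsection{Generation and geometric fixed points}

A \defemph{monomial} at level $L$ in an element $s\in T(H)$ is an element $N_M^L\res_M c_g(s)$, where $M\leq gHg^{-1}$ is admissible in $L$. There are finitely many of these.

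\begin{lemma}\label{lem:generation}
Let $S$ be a set of elements of $T$.
\begin{enumerate}
\item The subfunctor generated by $S$ is spanned at level $H$ by the elements $\tr_L^H(m_1\cdots m_r)$, where $r\geq0$ and the $m_i$ are monomials in elements of $S$.
\item The ideal generated by $S$ is spanned at level $H$ by the elements $\tr_L^H(ym)$, where $y\in T(L)$ and $m$ is a monomial in an element of $S$.
\item There is a universal formula for $N_M^L(s_1+\dots+s_k)$ as a sum of transfers of nonempty products of monomials in the $s_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (3), write a bispan as a restriction followed by a norm and a transfer, and decompose it into orbits. The same rewriting shows that the span in (2) is closed under restrictions and under norms along surjections. It is closed under multiplication by Frobenius reciprocity. Compare~\cite[Section 3]{Nakaoka}.
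\end{proof}

Let $\Phi^HT$ be the quotient of $T(H)$ by the transfers from proper subgroups. If $M$ is admissible in $L$, then $N_M^L$ induces ring maps $T(M)\to\Phi^MT\to\Phi^LT$.

\begin{proposition}\label{prop:adjoint}
The functor $\Phi^H$ has a right adjoint $\Gamma_H$. Its value $\Gamma_H(C)(Y)$ is the ring of $C$-valued functions on the finite set of isomorphism classes of $H$-maps $S\to Y$, where $S$ is an admissible $H$-orbit.
\end{proposition}

\begin{proof}
Extend such a function $a$ multiplicatively to all admissible $H$-sets $S$. Let a bispan $Y\leftarrow A\to B\to Y'$ send $a$ to
\[
(S\to Y')\longmapsto\sum_{\text{lifts }S\to B}a(S\times_BA\to Y).
\]
This respects composition by the universal property of dependent products, so $\Gamma_H(C)$ is a Tambara functor. Given $\varphi\colon\Phi^HT\to C$ and $t\in T(Y)$, define a function on $S\to Y$ by restricting $t$ to $G\times_HS$, taking the norm to $G/H$, and applying $\varphi$. This commutes with restrictions and norms. It commutes with transfers because, in the exponential formula, the lifts that are not $H$-fixed contribute proper transfers. The inverse construction evaluates at $eH\in G/H$.
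\end{proof}

When $|G|$ is invertible in $T$, we also use the standard ghost isomorphism~\cite{Thevenaz}
\begin{equation}\label{eqn:ghost}
T(Y)\cong\Big(\prod_{L\leq G}\Map(Y^L,\Phi^LT)\Big)^G.
\end{equation}
In particular, $T(K)=\ft\times\Phi^KT$, where the transfer ideal $\ft=(\prod_{L<K}\Phi^LT)^K$ depends only on the levels below $K$.

\subsection{Integrality}

\begin{lemma}\label{lem:integral}
If $\fm$ is an ideal of $T$, possibly $T$ itself, then every $a\in\fm(H)$ is a root of a monic polynomial whose other coefficients lie in $\fm(G)$.
\end{lemma}

\begin{proof}
Let $Y=G/H$ and $d=|Y|$. In the integral setting, let $e_j\in T(G)$ be the image of $a$ under the bispan
\[
Y\leftarrow\{(S,y): y\in S\subset Y,\ |S|=j\}\to\{S\subset Y:|S|=j\}\to\ast.
\]
Then $e_0=1$ and $e_j\in\fm(G)$ for $j\geq1$. Let $e_j'\in T(H)$ be defined in the same way from the $H$-set $Y-\{eH\}$, so that $e'_{-1}=e'_d=0$. Sorting subsets by whether they contain $eH$ gives $\res e_j=e'_j+ae'_{j-1}$. Hence $\sum_j(-1)^je_ja^{d-j}$ telescopes to zero.

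In the tame setting, use~\eqref{eqn:ghost} and take the polynomial whose coordinate at $L$ is $z^{d-|Y^L|}\prod_{y\in Y^L}(z-a(y))$. It vanishes at $a$, and its image over $T/\fm$ is $z^d$.
\end{proof}

The next result was proved for several classes of groups in~\cite{SSW, Sun}. We include a proof in the generality that we need.

\begin{proposition}\label{prop:finite}
If $T$ is finitely generated, then $T(G)$ is a finitely generated ring and each $T(H)$ is a finite $T(G)$-module. Consequently $T$ is Noetherian and finitely presented.
\end{proposition}

\begin{proof}
Choose integral equations for the finitely many monomials in the generators, and let $Z\subset T(G)$ be the ring generated by their coefficients. The monomials at level $L$ generate a finite $Z$-algebra. By Lemma~\ref{lem:generation}(1), $T(H)$ is the sum of the transfers of these algebras, so it is a finite $Z$-module. The last assertion follows by applying this to a free Tambara functor mapping onto $T$.
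\end{proof}

We say that such a $T$ has \defemph{finite type}.

\subsection{Completion}

Let $\fm$ be an ideal in a Noetherian $T$, and let $\fm^{(n)}$ be the ideal generated by $\fm(G)^n$.

\begin{lemma}\label{lem:continuity}
There is a $c$ such that for all $H$ and $n$ we have
\[
\fm(H)^{c}\subset\fm(G)T(H)\qquad\text{and}\qquad\fm(H)^{cn}\subset\fm^{(n)}(H).
\]
For this $c$ and any $T$-algebra $D$, the ideal of $D$ generated by $\fm(G)^{cn}$ is contained at level $H$ in $\fm(G)^nD(H)$.
\end{lemma}

\begin{proof}
The first inclusion follows from Lemma~\ref{lem:integral}, and it implies the second. A monomial at level $L$ in a product of $cn$ elements of $\fm(G)$ lies in $\fm(L)^{cn}\subset\fm(G)^nT(L)$. Now apply Lemma~\ref{lem:generation}(2).
\end{proof}

Thus $\wh T=\lim T/\fm^{(n)}$ is a Tambara functor, and $\wh T(H)$ is the $\fm(H)$-adic completion of $T(H)$. If $T$ has finite type, then $\wh T(H)=T(H)\otimes_{T(G)}\wh T(G)$.

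\begin{definition}
A Tambara functor $T$ is \defemph{based} if it is given a surjection onto a finite Tambara functor $\kappa$. We always write $\fm$ for the kernel and complete along it. A based $R$ is \defemph{formal} if it is Noetherian and $R=\wh R$. The \defemph{Hilbert function} of a based Noetherian $T$ at $H$ is $n\mapsto|T(H)/\fm(H)^n|$.
\end{definition}

Maps of based Tambara functors are taken over $\kappa$. The levels of a formal $R$ are finite products of complete local rings with finite residue fields. By Nakayama's lemma, a map $T\to R$ from a based Noetherian $T$ that is onto each $R(H)/\fm(H)^2$ induces a surjection $\wh T\to R$.

\section{\'Etale maps}\label{sec:etale}

We now set up the \'etale topology and show that being \'etale can be tested on completions.

\begin{definition}
A map of functors is \defemph{formally \'etale} if it has the unique lifting property for surjections of Tambara functors with nilpotent kernel. A map $P\to P'$ is \defemph{\'etale} if it is finitely presented and $\Spec P'\to\Spec P$ is formally \'etale. A finite family of \'etale maps is a \defemph{cover} if it is jointly surjective on $\Spec\Phi^H$ for every $H$.
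\end{definition}

The functor $\Gamma_H$ preserves filtered colimits and surjections with nilpotent kernel. Hence $\Phi^H$ takes \'etale maps to \'etale maps of rings, in addition to preserving colimits.

Let $P$ be based and of finite type. An \defemph{\'etale neighborhood} of $P$ is an \'etale $P$-algebra $P'$ with a map to $\kappa$ under $P$. Then $\wh{P'}=\wh P$, since $P$ and $P'$ have the same maps to finite nilpotent extensions of $\kappa$. If $E$ is an \'etale $P(H)$-algebra, then $D\mapsto\Hom_{P(H)}(E,D(H))$ is represented by an \'etale $P$-algebra $P_E$. A $P(H)$-algebra map $E\to\kappa(H)$ makes $P_E$ a neighborhood.

\begin{definition}
A \defemph{thickening} of $\kappa$ is a surjection $B\to\kappa$ with $B$ finite and with nilpotent kernel. Let $D$ be based, and let $\xi\in X(D)$ have image $\eta\in X(\kappa)$. We say that $\xi$ is \defemph{universal} if for every thickening $B$ the map
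\[
\Hom_\kappa(D,B)\to X(B)\times_{X(\kappa)}\{\eta\}
\]
is an equivalence.
\end{definition}

If $D$ has finite type, then $\xi$ is universal if and only if its image in $X(\wh D)$ is.

\begin{proposition}\label{prop:jacobian}
Let $P\to T$ be a map between Tambara functors of finite type, with $T$ based. If it is universal as a point of $\Spec P$, then some \'etale neighborhood of $T$ is \'etale over $P$.
\end{proposition}

\begin{proof}
We first arrange that $P\to\kappa$ is surjective. Let $C=\Phi^H\kappa$ and $\Omega=\Omega_{C/\Phi^HP}$. The universal derivation and the zero derivation give two maps from $T$ to the thickening $\kappa\times_{\Gamma_H(C)}\Gamma_H(C\oplus\Omega)$. They agree on $P$, so they are equal and $\Omega=0$. Choose an \'etale $\Z$-algebra $E_H$ with a map to $\kappa(H)$ that is surjective modulo nilpotents. Then $P(H)\otimes E_H\to C$ is unramified and surjective modulo nilpotents, hence surjective. So the coproduct $P'$ over $P$ of the algebras $P_{P(H)\otimes E_H}$ maps onto every $\Phi^H\kappa$, and therefore onto $\kappa$ by induction on subgroups. Replace $P\to T$ by $P'\to P'\Box_PT$. Universality now says that $\wh P\cong\wh T$.

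Next we construct a based $P$-algebra map $T\to P_1$, for some \'etale neighborhood $P_1$ of $P$. Since the completions agree, there is an $a\in1+\fm(G)$ in $T(G)$ such that $E=T(G)[a^{-1}]$ is \'etale over $P(G)$ and $P(H)\otimes_{P(G)}E\cong T(H)[a^{-1}]$ for all $H$. The images in $\wh P$ of a finite set of generators of $T$ therefore lift to $P_E$. The finitely many relations hold in $\wh P$, so by Krull's intersection theorem they are annihilated by an element of $1+\fm(G)$ in $P_E(G)$. Inverting this element gives $P_1$.

The same construction, applied to $T\to P_1$, gives
\[
P\to T\to P_1\to T_1,
\]
where $T_1$ is an \'etale neighborhood of $T$. The map $T\to P_1$ is formally unramified because $P\to P_1$ is. Since $T\to T_1$ is \'etale, it follows that $P_1\to T_1$ is \'etale. Hence so is $P\to T_1$.
\end{proof}

\section{Artin approximation}\label{sec:approx}

A finitely presented $P$-algebra is the same as a finite system of equations over $P$, written using the ring operations, restrictions, conjugations, transfers, and norms.

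\begin{definition}
\defemph{Artin approximation} is the following assertion. Let $P$ be based and of finite type, and let $n\geq1$. Then every solution in $\wh P$ of a finite system of equations over $P$ is congruent modulo $\fm^{(n)}$ to a solution in some \'etale neighborhood of $P$.
\end{definition}

\begin{theorem}\label{thm:approx}
If $\cO$ is arboreal, then Artin approximation holds.
\end{theorem}

The proof takes up the rest of this section. We use three facts from~\cite{Stacks}.
\begin{enumerate}
\item[(a)] A pair $(A,I)$ is henselian if and only if $A$-algebra maps from \'etale $A$-algebras to $A/I$ lift to $A$. Maps from smooth algebras then lift as well (Tags 09XI, 07M7).
\item[(b)] Equivalently, $1+I$ consists of units and every $z^n(z-1)+\sum_{i\leq n}a_iz^i$ with $n\geq 1$ and $a_i\in I$ has a root in $1+I$, necessarily unique (Tag 09XI). So the property passes to ultrapowers and to invariants of a group action.
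\item[(c)] The completion of an excellent ring $A$ along an ideal is a filtered colimit of smooth $A$-algebras. This is Popescu's theorem (Tags 0AH2, 07GC).
\end{enumerate}

\subsection{Reduction to an extension problem}

Replacing $\kappa$ by $P/\fm^{(n)}$, we need only preserve the image of a solution in $\kappa$. \'Etale neighborhoods are closed under finite colimits, so they form a filtered category. Let $P^h$ be their colimit. The construction $E\mapsto P'_E$ and (a) show that each $P^h(H)$ is henselian along the kernel of the map to $\kappa(H)$. If $T$ is an iterated ultrapower of $P^h$, then $T$ still maps to the finite object $\kappa$, and it is henselian in the same sense by (b).

\begin{proposition}\label{prop:retract}
If $\cO$ is arboreal, there is a map $s\colon\wh P\to T$ of $P$-algebras over $\kappa$, for some iterated ultrapower $T$ of $P^h$.
\end{proposition}

This implies the theorem. Indeed, $s$ carries a solution in $\wh P$ to a solution in $T$ with the same image in $\kappa$. By \L o\'s's theorem there is such a solution in $P^h$, and so in an \'etale neighborhood.

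We construct $s$ one conjugacy class at a time. Suppose that for $H$ in a family $\cF$ we have $P(H)$-algebra maps $s_H\colon\wh P(H)\to T(H)$ over $\kappa(H)$, commuting with all operations among members of $\cF$. Let $K$ be minimal among subgroups not in $\cF$, and let $W=N_G(K)/K$.

For $H<K$, let $\mathbf A(H)\subset\wh P(H)\times T(H)$ be the graph of $s_H$. Let
\[
A=\mathbf A(K)\subset\wh P(K)\times T(K)
\]
be the subring generated by the image of $P(K)$ and the transfers and norms of elements of these graphs. By the double coset formulas, $\mathbf A$ is a Tambara functor for the group $K$. The ring $A$ is stable under $W$, and its two projections $\pi$ and $\pi'$ agree in $\kappa(K)$. Our task is to extend $\pi'$ along $\pi$.

\subsection{The ring $A$}

\begin{lemma}\label{lem:excellent}
The ring $A$ has finite type over an excellent ring that maps into $A^W$. For $H<K$, the image of $A$ in $\wh P(H)$ is $\fm(K)$-adically complete.
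\end{lemma}

\begin{proof}
Let $Z=\wh P(G)$, and let $\ft\subset A$ be the ideal of proper transfers. The ring $A/\ft$ is generated by $P(K)$ and the norms. If $K$ has no proper admissible subgroup, then it is a finitely generated ring. Otherwise, let $H_0$ be a maximal one. Since $\cO$ is arboreal, every norm from a proper subgroup factors through $N_{H_0}^K$ after conjugating in $K$. So $A/\ft$ has finite type over $\mathbf A(H_0)\cong\wh P(H_0)$, and hence over $Z$. The map $Z\to A/\ft$ is $W$-invariant, because $N_G(K)$ preserves the $K$-conjugacy class of $H_0$.

In the tame setting we have $A=\ft\times A/\ft$. By~\eqref{eqn:ghost}, $\pi$ identifies $\ft$ with the transfer ideal of $\wh P(K)$, which is a finite $Z$-algebra. Thus $A$ has finite type over $Z\times Z$ or $Z\times\Z$.

In the integral setting, $G$ is a cyclic $p$-group. The case $K=e$ is clear, so suppose that $[K:H_0]=p$. Let $\tilde b\in\mathbf A(H_0)$ be the image of $b\in Z$. It is $G$-invariant, so Tambara reciprocity reads
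\[
N(\tilde a+\tilde b)=N(\tilde a)+N(\tilde b)+\tr\sum_{0<j<p}\tfrac1p\tbinom pj\tilde a^j\tilde b^{p-j}.
\]
We also have $N(\tilde a)\tr(\tilde b)=\tr(\tilde a^p\tilde b)$ and $\tr(\tilde a)\tr(\tilde b)=\tr(p\tilde a\tilde b)$. These identities say that
\[
W_2(Z)\to A^W,\qquad(b_0,b_1)\mapsto N(\tilde b_0)+\tr(\tilde b_1)
\]
is a ring map from the $p$-typical Witt vectors of length two. It acts on $\ft$, and on $\wh P(H)$ for $H<K$, through $w(b_0,b_1)=b_0^p+pb_1$.

The ring $Z/p$ is finite over its $p$th powers, so $Z$ is finite over the image of $w$. That image is Noetherian by the Eakin--Nagata theorem. Hence $W_2(Z)$, which is an extension of $Z$ by the module $Z$, is Noetherian. It is also profinite, so it is a finite product of complete local rings and is excellent. Since $\ft$ is a quotient of $\wh P(H_0)$, it is a finite $W_2(Z)$-module, and $A/\ft$ has finite type over $W_2(Z)$. Therefore $A$ has finite type over $W_2(Z)$.

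Finally, in either setting the image of $A$ in $\wh P(H)$ is a finite algebra over $Z$ or $W_2(Z)$, as is $\wh P(H)$ itself. The image is thus a finite product of complete local rings, and $\fm(K)$ maps into its Jacobson radical.
\end{proof}

\begin{lemma}\label{lem:dense}
The map $\pi$ identifies $\wh P(K)$ with the $\fm(K)$-adic completion of $A$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:continuity} for the group $K$. It gives a $c$ such that the ideal $I$ of $\mathbf A$ generated by $\fm(K)^c$ satisfies $I(K)\subset\fm(K)A$. For $H<K$, the ideal $I(H)$ is open in $\wh P(H)$, so $P\to\mathbf A/I$ is surjective at level $H$. By the definition of $A$, it is then surjective at level $K$. Thus $A=P(K)+\fm(K)A$, and by iteration the first map in
\[
P(K)/\fm(K)^n\to A/\fm(K)^nA\to\wh P(K)/\fm(K)^n\wh P(K)
\]
is surjective. The composite is bijective, so both maps are.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:retract}]
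By Lemma~\ref{lem:excellent} and Noether's finiteness theorem, $A_0=A^W$ is excellent and $A$ is finite over it. Let $\wh A_0$ be its $\fm(G)$-adic completion. Lemmas~\ref{lem:continuity} and~\ref{lem:dense} give $\wh P(K)=A\otimes_{A_0}\wh A_0$.

By (c), $\wh A_0$ is a filtered colimit of smooth $A_0$-algebras $S_i$. The map $S_i\to\kappa(K)$ lands in the image of $A_0$, and hence in the image of $T(K)^W$. By (a) and (b), it lifts to an $A_0$-algebra map $S_i\to T(K)^W$. Replace $T$ by its ultrapower along an ultrafilter containing all tails of the index set. The lifts then define a map $\wh A_0\to T(K)^W$. Together with $\pi'$, this gives a $W$-equivariant map $s_K\colon\wh P(K)\to T(K)$ over $\kappa(K)$ with $s_K\pi=\pi'$.

By the definition of $A$, the map $s_K$ is $P(K)$-linear and commutes with transfers and norms. For $H<K$, the ring maps $\res\circ s_K$ and $s_H\circ\res$ agree on $\pi(A)$, and they vanish on the kernel $I$ of $A\to\wh P(H)$. Since $A/I$ is complete, it equals $\wh P(K)/I\wh P(K)$, so the two maps agree. By equivariance, conjugation extends $s_K$ consistently to the conjugates of $K$. This completes the induction.
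\end{proof}

\section{Algebraization and representability}\label{sec:rep}

In this section, we prove Theorem~\ref{thm:main}. The indexing system need not be arboreal, and $X$ denotes a moduli functor. A \defemph{finite point} of $X$ is a point with values in a finite Tambara functor.

\begin{definition}\label{defn:axioms}
The conditions on $X$ are as follows.
\begin{enumerate}
\item[(E)] Every finite point $\eta\in X(\kappa')$ is the image of a universal point $\xi\in X(R)$, with $R\to\kappa$ formal, under some map $R\to\kappa\to\kappa'$.
\item[(O)] If $P$ is based of finite type and $\xi\in X(P)$ is universal, then $\Spec P'\to X$ is formally \'etale for some \'etale neighborhood $P'$ of $P$.
\item[(P)] Let $R\to\bar R$ be a surjection of formal Tambara functors, and let $T$ be based of finite type with $\wh T=\bar R$. Then every object of $X(R)\times_{X(\bar R)}X(T)$ comes from $X(R\times_{\bar R}T')$ after passing to an \'etale neighborhood $T'$ of $T$.
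\end{enumerate}
A point $\xi\in X(R)$ with $R$ formal is \defemph{algebraizable} if it comes from $X(T)$ for some based $T$ of finite type with $\wh T\cong R$.
\end{definition}

An \emph{effective universal deformation} in Theorem~\ref{thm:dichotomy} means a universal point with values in a formal Tambara functor.

\subsection{Approximation of ideals}

Let $P$ be based and of finite type. An ideal $J\subset\fm\wh P$ of $\wh P$ is \defemph{approximable} if for every $n$ there are an \'etale neighborhood $P'$ and an ideal $J'\subset P'$ contained in $\fm$ with two properties: the quotients $P'/J'$ and $\wh P/J$ agree modulo $\fm^{(n)}$, as quotients of $P$, and they have the same Hilbert functions.

We use two classical results.
\begin{enumerate}
\item[(d)] Let $A$ be a complete Noetherian ring with ideal of definition $I$, and let $A^b\xrightarrow{u}A^a\xrightarrow{f}A$ be exact. If $f'u'=0$ and $(f',u')\equiv(f,u)$ modulo a sufficiently high power of $I$, then the cokernels of $f$ and $f'$ have isomorphic $I$-adic associated graded modules~\cite[Section 3]{CdJ}.
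\item[(e)] Let $A$ be a finitely generated ring and $I$ an ideal. A solution in the $I$-adic completion of finitely many polynomial equations over $A$ can be approximated to any order by a solution in an \'etale $A$-algebra $E$ with $E/IE=A/I$~\cite{ArtinApprox}, \cite[Tag 0AH5]{Stacks}.
\end{enumerate}

\begin{definition}
Let $K\leq G$. An ideal $\fJ$ is \defemph{$K$-pure} if it vanishes at the proper subgroups of $K$, and an element of $\fJ(H)$ is zero whenever its restrictions to all $G$-conjugates of $K$ contained in $H$ are zero.
\end{definition}

\begin{lemma}\label{lem:pure}
Let $\fJ$ be a $K$-pure ideal of $D$. If $j\in\fJ(M)$, $b\in D(G)$, and $M$ is admissible in $L$, then $N_M^L(bj)=b^{[L:M]}N_M^L(j)$.
\end{lemma}

\begin{proof}
Both sides lie in $\fJ(L)$, so we may restrict to a conjugate $K'\leq L$ of $K$. The double coset formula expresses the restriction of the norm as a product over the $K'$-orbits in $L/M$. A nontrivial orbit contributes the norm of an element of $\fJ$ at a proper subgroup of $K'$, so both sides vanish. If all orbits are trivial, then there are $[L:M]$ factors, each linear in $b$.
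\end{proof}

\begin{proposition}\label{prop:ideals}
An ideal $J\subset\fm\wh P$ is approximable in each of the following cases.
\begin{enumerate}
\item Artin approximation holds.
\item We have $J\subset\fJ\wh P$ for a $K$-pure ideal $\fJ$ of $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $H$, choose a row $f_H$ of generators of $J(H)$ and a matrix $u_H$ whose columns generate their syzygies. Also choose generators $y$ of each $P(L)$ as a $P(G)$-module. We then have finitely many equations
\begin{equation}\label{eqn:ideal}
f_Hu_H=0,\qquad\tr_L^H(ym)=f_Hv_{H,L,y,m},
\end{equation}
where $m$ runs over the monomials at level $L$ in the entries of all the rows $f$, and the $v$ are suitable columns. Regard $f$, $u$, and $v$ as unknowns.

Suppose that $(f',u',v')$ is a solution in $\wh P$ sufficiently close to the given one, and that $f'$ comes from an \'etale neighborhood $P'$. Let $J'\subset P'$ be the ideal generated by $f'$. By Lemma~\ref{lem:generation}(2) and~\eqref{eqn:ideal}, its completion at level $H$ is the ideal of the ring $\wh P(H)$ generated by $f'_H$. So (d) shows that $J'$ has the required properties. In case (1), such a solution exists by assumption.

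In case (2), the levelwise extension $\fJ\wh P$ is $K$-pure by flatness of completion. Write each entry of $f_H$ as $\sum b_ij_i$, with $b_i\in\wh P(G)$ and with the $j_i$ generating $\fJ(H)$ over $P(G)$. Expand the entries of $u$ and $v$ similarly in terms of the $y$. By Lemmas~\ref{lem:generation}(3) and~\ref{lem:pure}, every monomial in $\sum b_ij_i$ is a polynomial in the $b_i$ with coefficients in $P$. This formula is valid for all values of the $b_i$ in $\wh P(G)$. After choosing presentations of the modules $P(H)$ and adding unknowns, \eqref{eqn:ideal} therefore becomes a system of ordinary polynomial equations over the ring $P(G)$. Apply (e), and take $P'=P_E$.
\end{proof}

\subsection{Algebraization}

\begin{lemma}\label{lem:compare}
Let $\xi\in X(R)$ be universal, with $R$ formal, and let $\bar R$ be a based quotient of $R$. Suppose that the image of $\xi$ in $X(\bar R)$ comes from a based $P$ of finite type, and that $\wh P\to\bar R$ is surjective with approximable kernel. Then there are a based $T$ of finite type with the same Hilbert functions as $\bar R$, a point $\zeta\in X(T)$, and a surjection $\psi\colon R\to\wh T$ carrying $\xi$ to the image of $\zeta$.
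\end{lemma}

\begin{proof}
Choose $n$ so that $\fm^{(n)}(H)\subset\fm(H)^2$ for all $H$. Let $T=P'/J'$ be the corresponding approximation, and let $\zeta$ be the image of the point over $P$. By universality, the points $\zeta\bmod\fm^{(r)}$ are classified by compatible maps $R\to T/\fm^{(r)}$. These define $\psi$. For $r=n$, the classifying map is the surjection $R\to\bar R/\fm^{(n)}=T/\fm^{(n)}$, so $\psi$ is surjective. We have compatible isomorphisms between $\psi_*\xi$ and $\zeta$ modulo each $\fm^{(r)}$. Since $\Isom$ is representable, they come from an isomorphism over $\wh T$.
\end{proof}

\begin{theorem}\label{thm:algebraize}
Suppose that Artin approximation holds or that $X$ satisfies {\rm (P)}. Then every universal $\xi\in X(R)$ with $R$ formal is algebraizable.
\end{theorem}

\begin{proof}
Suppose first that Artin approximation holds. Choose a subfunctor $P\subset R$ of finite type over which $\xi$ is defined and which maps onto each $R(H)/\fm(H)^2$. Apply Proposition~\ref{prop:ideals}(1) and Lemma~\ref{lem:compare} with $\bar R=R$. The resulting surjection $\psi$ preserves Hilbert functions, so it is an isomorphism.

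Now suppose that $X$ satisfies (P). For a based $D$ and a family $\cF$, let $D_\cF$ be the quotient of $D$ by the ideal of those elements of $\fm$ whose restrictions to all members of $\cF$ vanish. This ideal is zero at the levels in $\cF$. The construction is functorial. It commutes with completion for $D$ of finite type, because completion is exact. We show by induction on $\cF$ that the image of $\xi$ in $X(R_\cF)$ is algebraizable. The case $\cF=\emptyset$ is trivial, since $R_\emptyset=\kappa$, and the family of all subgroups gives the theorem.

Suppose that $\cF'$ is obtained from $\cF$ by adding the conjugates of $K$, and let $T_0$ algebraize the point over $R_\cF$. By (P), after passing to an \'etale neighborhood of $T_0$, the point over $R_{\cF'}$ comes from
\[
S=R_{\cF'}\times_{R_\cF}T_0.
\]
The functor $S$ maps onto $T_0$ and onto each $R_{\cF'}(H)/\fm(H)^2$. Choose a subfunctor $P\subset S$ of finite type that has these properties and over which the point is defined.

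The kernel $\fJ$ of $P\to T_0$ embeds in the kernel of $R_{\cF'}\to R_\cF$, so it is $K$-pure. Since $\wh P/\fJ\wh P=R_\cF$, the kernel of the surjection $\wh P\to R_{\cF'}$ lies in $\fJ\wh P$. It is therefore approximable by Proposition~\ref{prop:ideals}(2).

Lemma~\ref{lem:compare}, with $\bar R=R_{\cF'}$, now gives $T$, $\zeta$, and $\psi$. Consider the induced surjection
\[
R_{\cF'}\to(\wh T)_{\cF'}=\wh{T_{\cF'}}.
\]
At the levels in $\cF'$, the source and target have the same Hilbert functions, so the map is bijective there. Its kernel is thus an ideal contained in $\fm$ that vanishes on $\cF'$. Any such ideal of $R_{\cF'}$ is zero. Hence $T_{\cF'}$, with the image of $\zeta$, is the required algebraization.
\end{proof}

\subsection{Atlases}

\begin{proposition}\label{prop:cover}
Let $\{\Spec P_i\to X\}$ be an \'etale atlas, and let $\Spec D\to X$ be any map. Then each $\Spec P_i\times_X\Spec D$ is represented by an \'etale $D$-algebra $D_i$, and finitely many of these form a cover.
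\end{proposition}

\begin{proof}
The fiber product is an $\Isom$ functor over $P_i\Box D$, so it is represented by a finitely presented $D$-algebra. It is formally \'etale by base change. For the last claim we may assume that $D$ has finite type. A closed point of $\Spec\Phi^HD$ has a finite residue field $k$, and it gives a map $D\to\Gamma_H(k)$ to a finite Tambara functor. This map extends to some $D_i$, so the point lifts to $\Spec\Phi^HD_i$. The images of these schemes are open, and $\Spec\Phi^HD$ is quasi-compact, so finitely many of them cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (E), (O), and (P). Given a finite point, choose $R$ and $\xi$ as in (E), and algebraize $\xi$ by Theorem~\ref{thm:algebraize}. The resulting point is universal. By (O), an \'etale neighborhood of it is formally \'etale over $X$, and the finite point lifts to this neighborhood. These charts form an atlas.

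Conversely, suppose that $X$ has an atlas. For (E), lift the finite point to a map $C\to\kappa'$, where $C$ is a chart. Base $C$ at the image of this map and take $R=\wh C$.

For (O), lift the image of $\xi$ in $X(\kappa)$ to a chart $C$. Pulling back the chart gives an \'etale neighborhood $P'$ of $P$ and a map $C\to P'$. This is a universal point of $\Spec C$, because $\Spec C\to X$ is formally \'etale. Now apply Proposition~\ref{prop:jacobian}.

For (P), lift the common image in $X(\kappa)$ to a chart $C$, and pull the chart back to $R$, $\bar R$, and $T$. Over $T$ we obtain an \'etale neighborhood $T'$ with a map $C\to T'$. Over $R$ and $\bar R$, completeness shows that the pullback has a unique section compatible with the chosen lift. Thus we obtain a map $C\to R$ that agrees with $C\to T'$ over $\bar R$. The induced map $C\to R\times_{\bar R}T'$ gives the required point.
\end{proof}

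The first paragraph of this proof uses (P) only through Theorem~\ref{thm:algebraize}. With Theorem~\ref{thm:approx}, we have therefore proved the implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ of Theorem~\ref{thm:dichotomy}.

\section{The failure of Artin's criterion}\label{sec:counter}

We finish the proof of Theorem~\ref{thm:dichotomy} by constructing a counterexample to (4). Suppose that $\cO$ is not arboreal, and let $H_1$ and $H_2$ be maximal proper admissible subgroups of $K$ that are not conjugate in $K$.

Let $P$ be the free Tambara functor on a generator $x$ at level $H_1$ and a generator $y$ at level $H_2$, with $|G|$ inverted. Let $U=\Spec P$. For a $P$-algebra $D$, the norms give ring maps
\[
C_1=\Phi^{H_1}D\longrightarrow C=\Phi^KD\longleftarrow C_2=\Phi^{H_2}D,
\]
which we denote by bars. If $q$ is a geometric point of $\Spec C$, write $C_1^q$, $C^q$, and $C_2^q$ for the strict henselizations at $q$ and its images.

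\begin{definition}
Let $X\subset U$ be the subfunctor of those $P\to D$ such that, for every geometric point $q$ of $\Spec C/(\bar x,\bar y)$, there are $f\in C_1^q$ and $g\in C_2^q$ with
\begin{equation}\label{eqn:mahler}
(1-\bar x)(\bar f-\bar g)-(\bar x-\bar y)\in\sqrt{\big((\bar y-\bar x)(\bar y-\bar x^2)\big)}\subset C^q.
\end{equation}
\end{definition}

\begin{lemma}
The functor $X$ is a moduli functor and an \'etale sheaf, and $X\to U$ is formally \'etale.
\end{lemma}

\begin{proof}
The condition is insensitive to nilpotent ideals, which gives the last claim. The $\Isom$ functors are those of $U$, so they are represented by finitely presented quotients.

A solution at $q$ is defined over \'etale algebras $C_1'$ and $C_2'$ over $C_1$ and $C_2$, and it satisfies the condition over an \'etale $C\otimes_{C_1\otimes C_2}(C_1'\otimes C_2')$-algebra $C'$ to which $q$ lifts. By quasi-compactness, membership in $X$ is witnessed by finitely many such data whose images cover $\Spec C/(\bar x,\bar y)$. These witnesses descend through filtered colimits, so $X$ commutes with filtered colimits.

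Invertibility of $|G|$ can be checked on the rings $\Phi^HD$, since a Mackey functor whose geometric fixed points all vanish is zero. It can therefore be checked on a cover. Then $U$ is a sheaf by~\eqref{eqn:ghost} and faithfully flat descent for the rings $\Phi^HD$. Membership in $X$ is also local, because \'etale maps preserve strict henselizations.
\end{proof}

\begin{lemma}
We have $X(R)=U(R)$ for every formal $R$. Consequently $X$ satisfies {\rm (E)} and {\rm (O)}.
\end{lemma}

\begin{proof}
The Mahler series $\mu(z)=\sum_{n\geq0}z^{2^n}$ satisfies $\mu(z)-\mu(z^2)=z$. Hence
\[
(1-x)\big(\mu(x)-\mu(y)\big)-(x-y)\in\Z[[x,y]]
\]
vanishes along $y=x$ and along $y=x^2$, and so it is divisible by $(y-x)(y-x^2)$.

For formal $R$, the rings $C_1$, $C_2$, and $C$ are products of complete local rings with finite residue fields. The local factor of $C$ containing $q$ receives local homomorphisms from local factors of $C_1$ and $C_2$, and $x$ and $y$ lie in the maximal ideals of those factors. We may therefore take $f=\mu(x)$ and $g=\mu(y)$.

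In particular, $X$ and $U$ have the same finite points and the same universal points with values in $X$. Condition (E) follows by completing $P$. Condition (O) follows from Proposition~\ref{prop:jacobian}, since $X\to U$ is a formally \'etale monomorphism.
\end{proof}

\begin{theorem}
The functor $X$ has no \'etale atlas.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:adjoint}, $\Phi^HP$ is a polynomial ring over $\Z[1/|G|]$. Its variables are the isomorphism classes of $H$-maps $S\to G/H_1\amalg G/H_2$, with $S$ an admissible $H$-orbit, and norms act on them by induction. Let $o\colon\Phi^KP\to\Qbar$ send every variable to zero.

Suppose that $X$ has an atlas. The point $x=y=0$ lies in $X(\Gamma_K(\Qbar))$, so by Proposition~\ref{prop:cover} there is a chart $T$ and a geometric point $q$ of $\Spec\Phi^KT$ over $o$. The map $P\to T$ is \'etale. Therefore the strict henselizations for $T$ at $q$ are those for $P$ at $o$, and~\eqref{eqn:mahler} has a solution $(f,g)$ for $P$ at $o$.

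The elements $\bar x$ and $\bar y$ are the variables $K/H_1\to G/H_1$ and $K/H_2\to G/H_2$. Define $\Phi^KP\to\Qbar[x,y]$ by sending them to $x$ and $y$, and the other variables to zero. Neither $H_1$ nor $H_2$ is subconjugate to the other in $K$, so $\Phi^{H_1}P$ maps into $\Qbar[x]$ and $\Phi^{H_2}P$ maps into $\Qbar[y]$. Passing to strict henselizations, $f$ and $g$ become \emph{algebraic} power series $f(x)$ and $g(y)$.

Setting $y=x$ in~\eqref{eqn:mahler} gives $f=g$, and setting $y=x^2$ then gives $f(x)-f(x^2)=x$. Hence $f=f(0)+\mu$. But the lacunary series $\mu$ has the unit circle as a natural boundary, so it is not algebraic. This is a contradiction.
\end{proof}

This proves $(4)\Rightarrow(1)$ and the last assertion of Theorem~\ref{thm:dichotomy}.

\begin{remark}
By Theorem~\ref{thm:main}, the functor $X$ violates {\rm (P)}. Thus for every indexing system that is not arboreal, the patching condition is independent of Artin's conditions, even in the presence of \'etale descent.
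\end{remark}

\end{document}
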